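\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\n}{\mathbf n}\newcommand{\kk}{\mathbf k}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\nz}{\mathbf n\cdot\boldsymbol\zeta}
\newcommand{\amp}{\mathfrak p}\newcommand{\av}{\mathfrak n}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
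\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Justification of multiphase geometric optics]{Weakly nonlinear multiphase geometric optics for hyperbolic quasilinear boundary value problems: uniform lifespan and justification of the leading profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniformly stable quasilinear hyperbolic boundary value problems forced by a quasi-periodic boundary term of amplitude and wavelength $\epsilon$. We find a necessary and sufficient condition on the boundary frequencies for the exact solution to exist, and to satisfy the weakly nonlinear estimate, on a time interval independent of $\epsilon$. Under this condition alone we construct the leading profile and prove that it approximates the exact solution. No assumption is made on resonances. When glancing roots have order two, as for the Euler equations, the condition holds for all frequencies, including glancing ones. This extends Kilque's existence theorem for the profile and answers the questions of lifespan and justification left open in his work.
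\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quasilinear hyperbolic system in a half-space is forced here, through its boundary, by a term of amplitude $\epsilon$ that oscillates at wavelength $\epsilon$ along finitely many planar phases. Geometric optics raises three questions. Does the leading profile of the WKB expansion exist? Does the exact solution live on a time interval independent of $\epsilon$? Does the former approximate the latter? We answer all three under a single condition on the frequencies, which is necessary for the expected estimate of the solution.

For the Cauchy problem with several phases, these questions were treated by Joly, M\'etivier and Rauch \cite{JMR}. Semilinear boundary value problems were studied by Williams, who handled glancing modes of order two in \cite{W96} and showed in \cite{W00} that higher order glancing can cause blow-up. For quasilinear problems with one non-glancing boundary phase, the uniform lifespan is due to Williams \cite{W02}, and the leading profile was justified in \cite{CGW} and \cite{Her}.

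The closest result, and to our knowledge the best one for several phases, is \cite[Theorem 4.1]{Kil}. There Kilque constructs the leading profile for a strictly hyperbolic, noncharacteristic problem satisfying the uniform Kreiss-Lopatinskii condition. He needs five more hypotheses, his Assumptions 4 to 8:
\begin{itemize}
\item[(K4)] all glancing roots have order two;
\item[(K5)] the group of boundary frequencies contains no glancing frequency;
\item[(K6)] its distance to the glancing set obeys a small divisor bound;
\item[(K7)] incoming and outgoing modes do not resonate with each other;
\item[(K8)] the remaining resonances obey finiteness and symmetry conditions.
\end{itemize}
The uniform lifespan and the justification are stated as open problems in \cite[Section 6.7]{Kil}.

We replace (K4)--(K8) by one condition, Assumption \ref{A4}, which follows from (K4) alone and also from (K6) alone. We allow characteristics of constant multiplicity. Theorem \ref{T1} gives the uniform lifespan and the necessity of Assumption \ref{A4}. Theorem \ref{T2} gives the profile and the convergence. The convergence is uniform under (K5), and holds in $L^q$, $2\le q<\infty$, in general. For glancing frequencies the uniform lifespan appears to be new even with one phase.

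We first construct the exact solution and then obtain the profile as its limit, so resonances never have to be classified. As in \cite{JMR,W02}, we use a singular system with additional periodic variables. Kreiss' estimate controls its solution in $L^2$ with respect to the normal variable, whereas the nonlinear terms require a supremum. With several phases the frequencies generally accumulate on the glancing set, and the diagonalization used in \cite{W02} to get this supremum is not available. The main new point is a supremum estimate with a fixed loss of derivatives, based on two facts. First, the normal decay lengths of the modes of index at most $R$ fall into a bounded number of windows, each of polynomial width in $R$. This is algebraic and needs no Diophantine hypothesis. Second, Kreiss' estimate carries a bound on local averages across each gap between two windows. For the convergence we use the simultaneous Picard iteration and the approximation by trigonometric polynomials of \cite{JMR,CGW,Her}.

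Section \ref{S2} lists the assumptions, Section \ref{S3} sets up the spaces and the singular system, and Section \ref{S4} states the results. The linear estimate is proved in Section \ref{S5}. The exact solution is built in Section \ref{S6} and the profile in Section \ref{S7}. One proof about the constant coefficient symbol is deferred to the appendix.

\medskip
Constants $C,c>0$ may change from line to line and never depend on $\epsilon$. We write $\langle\n\rangle=1+|\n|$.

\section{Notations and assumptions}\label{S2}

\subsection{Presentation of the problem}

We follow the notation of \cite{Kil}. Let $d\ge2$, $\omega_T=(-\infty,T]\times\R^{d-1}$ and $\Omega_T=\omega_T\times\R_+$, with variables $z'=(t,y)$ and $z=(z',x_d)$. Set $\partial_0=\partial_t$. The problem is
\begin{equation}\label{P}
\begin{cases}
L(u^\epsilon,\partial_z)u^\epsilon:=\partial_tu^\epsilon+\sum_{j=1}^dA_j(u^\epsilon)\partial_ju^\epsilon=0&\text{in }\Omega_T,\\
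Bu^\epsilon|_{x_d=0}=\epsilon\,G(z',z'\cdot\bz/\epsilon)&\text{on }\omega_T,\\
u^\epsilon|_{t\le0}=0.
\end{cases}
\end{equation}
The real $N\times N$ matrices $A_j$ are smooth on a neighborhood $\mathcal O$ of $0\in\R^N$, and $B$ is a real $p\times N$ matrix, $p\ge1$. We write $z'\cdot\bz=(z'\cdot\zeta_1,\dots,z'\cdot\zeta_m)$, where $m\ge1$ and $\zeta_1,\dots,\zeta_m\in\R^d$. Passing to a basis of the group they generate, we assume that $\nz=\sum n_k\zeta_k\ne0$ for $\n\in\Z^m\setminus\{0\}$. The datum $G=\sum G_\n(z')e^{i\n\cdot\theta}$ is always real, belongs to $H^\infty(\R^d\times\T^m)$ and vanishes for $t\le0$. Its mean may be nonzero.

A \emph{solution} of \eqref{P} is an element of $H^1\cap W^{1,\infty}(\Omega_T)$ with values in a fixed closed ball $\mathcal O_0\subset\mathcal O$ centered at $0$. We compose the $A_j$ with a smooth compactly supported map from $\R^N$ into $\mathcal O$ that is the identity on $\mathcal O_0$. They are then defined on $\R^N$ and bounded with all their derivatives.

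\begin{assumption}[Noncharacteristic boundary]\label{A1}
$\det A_d(u)\neq0$ whenever $u\in\mathcal O$.
\end{assumption}

We put $A_0=I$, $\tilde A_j=A_d^{-1}A_j$ and $\tilde L=A_d^{-1}L$.

\subsection{Hyperbolicity and the uniform Kreiss-Lopatinskii condition}

\begin{assumption}[Constant multiplicity]\label{A2}
For $u\in\mathcal O$ and $(\eta,\xi)\in\R^d\setminus\{0\}$, the matrix $\sum_{j=1}^{d-1}\eta_jA_j(u)+\xi A_d(u)$ is diagonalizable with real eigenvalues, whose multiplicities do not depend on $(u,\eta,\xi)$.
\end{assumption}

At $u=0$ we denote the distinct eigenvalues by $-\tau_k(\eta,\xi)$ and the eigenprojectors by $\pi_k(\eta,\xi)$. They are analytic and positively homogeneous. Let $\Xi$ be the set of nonzero $\zeta=(\sigma,\eta)\in\C\times\R^{d-1}$ with $\sigma=\tau-i\gamma$, $\gamma\ge0$. Let $\Xi_0$ be its subset $\{\gamma=0\}$ and $\Sigma$ its unit sphere. With $\zeta=(\zeta^0,\dots,\zeta^{d-1})$, set
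\[
L(\zeta,\xi)=\sum_{j<d}\zeta^jA_j(0)+\xi A_d(0),\qquad \A(\zeta)=-i\sum_{j<d}\zeta^j\tilde A_j(0).
\]
Since $i\xi-\A(\zeta)=iA_d(0)^{-1}L(\zeta,\xi)$, Assumption \ref{A2} gives
\begin{equation}\label{res}
|(i\xi-\A(\zeta))^{-1}|\le C/\gamma\qquad(\xi\in\R,\ \gamma>0).
\end{equation}
The stable subspace $E_-(\zeta)$ of $\A(\zeta)$, defined for $\gamma>0$, extends continuously to $\Xi$ \cite{Kre,Met}. The same holds at every state $u\in\mathcal O$.

\begin{assumption}[Uniform Kreiss-Lopatinskii condition]\label{A3}
At every $u\in\mathcal O$ and for every $\zeta\in\Xi$, $B$ maps the stable subspace isomorphically onto $\C^p$.
\end{assumption}

In particular $(B|_{E_-(\zeta)})^{-1}$ is bounded on $\Xi$. For strictly hyperbolic systems it suffices to check Assumptions \ref{A1}--\ref{A3} at $u=0$ and to shrink $\mathcal O$.

\subsection{Degenerate glancing frequencies}

For $\zeta=(\tau,\eta)\in\Xi_0$, a real root $\xi$ of $\det L(\zeta,\cdot)$ satisfies $\tau=\tau_k(\eta,\xi)$ for exactly one $k$. It is incoming, outgoing or glancing according as $\partial_\xi\tau_k(\eta,\xi)$ is negative, positive or zero.

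\begin{definition}
The root is \emph{degenerate} if, at $(\eta,\xi)$,
\[
\partial_\xi\tau_k=\partial_\xi^2\tau_k=0\quad\text{and}\quad\partial_\xi^3\tau_k\le0 .
\]
We denote by $\G_*\subset\Xi_0$ the cone of frequencies having a degenerate root. For $\zeta\in\Xi$ we put $\dd(\zeta)=\dist(\zeta,\G_*)/|\zeta|$, with $\dd=1$ if $\G_*$ is empty.
\end{definition}

\begin{assumption}\label{A4}
There are $c>0$ and $a_0\ge0$ such that $\dd(\nz)\ge c\langle\n\rangle^{-a_0}$ for all $\n\in\Z^m\setminus\{0\}$.
\end{assumption}

Under (K4) the set $\G_*$ is empty, so Assumption \ref{A4} holds for every $\bz$. It also follows from (K6), because $\G_*$ is contained in the glancing set and $|\nz|\le C|\n|$.

\begin{example}\label{euler}
Take the isentropic Euler equations in any dimension, near a state with velocity $\mathbf u$, sound speed $c_0$ and $\mathbf u_d\notin\{0,\pm c_0\}$. The functions $\tau_k$ are $-\mathbf u\cdot(\eta,\xi)$ and $-\mathbf u\cdot(\eta,\xi)\pm c_0|(\eta,\xi)|$. The first has no glancing root. For the other two, $\partial_\xi^2\tau_k$ vanishes only if $\eta=0$, and then $\partial_\xi\tau_k\ne0$. Hence $\G_*=\emptyset$.
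\end{example}

For $\zeta\in\Xi_0$, let $E^e_-(\zeta)$ be the sum of the generalized eigenspaces of $\A(\zeta)$ for eigenvalues of negative real part. For $\zeta\in\Xi$, define the amplification factor
\[
\amp(\zeta)=\sup_{\psi\ge0}\big\|e^{\psi\A(\zeta)}|_{E_-(\zeta)}\big\|\in[1,\infty].
\]
It is positively homogeneous of degree zero. The next result is proved in Appendix \ref{app}.

\begin{proposition}\label{symbol}
Suppose that Assumptions \ref{A1}--\ref{A3} hold.
\begin{itemize}
\item[i)] If $\zeta\in\Xi_0$ and $\xi$ is a non-glancing real root, then $i\xi$ is a semisimple eigenvalue of $\A(\zeta)$. If $\zeta\in\Xi_0\setminus\G_*$, then $E_-(\zeta)$ is the direct sum of $E^e_-(\zeta)$ and of the spaces $\ker L(\zeta,\xi)$ with $\xi$ incoming or glancing.
\item[ii)] There is $\kappa\ge1$ such that $c\,\dd(\zeta)^{-1/\kappa}\le\amp(\zeta)\le C\,\dd(\zeta)^{-\kappa}$ on $\Xi$.
\end{itemize}
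\end{proposition}

Thus Assumption \ref{A4} says exactly that $\amp(\nz)$ grows at most polynomially in $\n$.

\section{Functional framework}\label{S3}

\subsection{Frequencies and profiles}

For $\alpha=(\n,\xi)\in\Z^m\times\R$, write $L(\alpha)=L(\nz,\xi)$, and let $\pi_\alpha$ be the projector onto $\ker L(\alpha)$ along the range of $L(\alpha)$. These projectors are uniformly bounded, and $\pi_0=I$. Let $\F$ be the set of $\alpha$ with $\pi_\alpha\ne0$. It has at most $N$ elements above each $\n$. Let $\F_g\subset\F\setminus\{0\}$ be the subset of glancing elements. Condition (K5) means that $\F_g=\emptyset$.

Lax's lemma \cite{Lax}, obtained by differentiating $L((\tau_k,\eta),\xi)\pi_k=0$, states that
\begin{equation}\label{lax}
\pi_\alpha L(0,\partial_z)\pi_\alpha=\big(\partial_t-\nabla_\eta\tau_k\cdot\nabla_y-\partial_\xi\tau_k\,\partial_d\big)\pi_\alpha\qquad(\alpha\in\F\setminus\{0\}).
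\end{equation}
This operator is tangential exactly when $\alpha\in\F_g$.

For an integer $s\ge0$, let $X^s_T$ be the space of elements of $L^\infty(\R_+;H^s(\omega_T\times\T^m))$ that vanish for $t\le0$. Always $T\le1$. We also use the norm
\[
\N_\gamma(V)=\|e^{-\gamma t-x_d}V\|_{L^2(\Omega_T\times\T^m)} .
\]

\begin{definition}
A \emph{profile of order $s$} is a real valued series
\[
U(z,\theta,\psi_d)=\sum_{\alpha=(\n,\xi)\in\F}U_\alpha(z)\,e^{i\n\cdot\theta+i\xi\psi_d},\qquad \pi_\alpha U_\alpha=U_\alpha,\qquad U_\alpha|_{t\le0}=0,
\]
such that $\sum_\alpha\|U_\alpha e^{i\n\cdot\theta}\|^2_{H^s(\omega_T\times\T^m)}$ is essentially bounded in $x_d$. It is \emph{smooth} if it has every order. We set $[U]^\epsilon(z,\theta)=U(z,\theta,x_d/\epsilon)$.
\end{definition}

A profile of order $s$ is bounded in $H^s(\omega_T\times\T^m)$ uniformly in $(x_d,\psi_d)$. Kilque's space $\mathcal P_{s,T}$ consists of bounded continuous $H^s$-valued functions of $(x_d,\psi_d)$, vanishing for $t\le0$, with two parts. The oscillating part is a uniform limit of trigonometric polynomials in $\psi_d$. The evanescent part tends to $0$ as $\psi_d\to\infty$. By Bessel's inequality, a polarized oscillating element of $\mathcal P_{s,T}$ is a profile of order $s$.

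\subsection{The singular system}

For $j<d$ let $\partial^\theta_j=\sum_k\zeta_k^j\partial_{\theta_k}$. For a real function $a(z,\theta)$, define
\begin{gather*}
\LL^\epsilon(a)=\partial_d+\sum_{j<d}\tilde A_j(\epsilon a)\big(\partial_j+\epsilon^{-1}\partial_j^\theta\big)=\LL^\epsilon(0)+\K^\epsilon(a),\\
\K^\epsilon(a)=\sum_{j<d}c_j(a)\,(\epsilon\partial_j+\partial^\theta_j),\qquad c_j(a)=\epsilon^{-1}\big(\tilde A_j(\epsilon a)-\tilde A_j(0)\big).
\end{gather*}
If
\begin{equation}\label{sing}
\LL^\epsilon(U^\epsilon)U^\epsilon=0,\qquad BU^\epsilon|_{x_d=0}=G,\qquad U^\epsilon|_{t\le0}=0,
\end{equation}
then $u^\epsilon(z)=\epsilon U^\epsilon(z,z'\cdot\bz/\epsilon)$ satisfies \eqref{P}.

The only result on variable coefficients that we import is Kreiss' theorem \cite{Kre}, in its version for constant multiplicity and Lipschitz coefficients. See \cite{Met,Mok} and \cite[Chapter 9]{BS}.

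\begin{theorem}\label{kreiss}
Under Assumptions \ref{A1}--\ref{A3}, for every $K$ there are $C_0,\gamma_0\ge1$ with the following property. Let $a$ be a real function on $\R^d\times\R_+$ with $\|a\|_{W^{1,\infty}}\le K$, let $\gamma\ge\gamma_0$, and let $f,g\in e^{\gamma t}L^2$. Then the problem $\tilde L(a,\partial_z)V=f$, $BV|_{x_d=0}=g$ has a unique solution in $e^{\gamma t}L^2$, and
\begin{equation}\label{L2}
\|e^{-\gamma t}V\|_{L^2}\le C_0\big(\gamma^{-1}\|e^{-\gamma t}f\|_{L^2}+\gamma^{-1/2}\|e^{-\gamma t}g\|_{L^2}\big).
\end{equation}
If $f$ and $g$ vanish for $t<t_0$, so does $V$.
\end{theorem}

The same statement holds for $\LL^\epsilon(a)$ on $\R^d\times\R_+\times\T^m$, uniformly in $\epsilon\in(0,1]$, provided that
\[
\Lip_\epsilon(a):=\|a\|_\infty+\|\nabla_{z',\theta}a\|_\infty+\epsilon\|\partial_da\|_\infty\le K .
\]
Indeed, on each leaf $\theta=\theta_0+z'\cdot\bz/\epsilon$ the operator becomes $\tilde L(\epsilon a,\partial_z)$, and $\epsilon a$ has Lipschitz norm at most $CK$. One then integrates the square of \eqref{L2} in $\theta_0$. We use the existence part only for $a$ of class $C^1$ in $(z',\theta)$. In that case, by uniqueness, the solution operator is weakly continuous in $\theta_0$, which gives measurability.

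We record three consequences. First, a bounded zeroth order term may be added if $\gamma$ is large. Second, by causality the estimate localizes to $t\le T$. Applied to $e^{-x_d}V$ with $V|_{t\le0}=0$ and $\N_\gamma(V)<\infty$, it gives for large $\gamma$
\begin{equation}\label{L2loc}
\N_\gamma(V)\le C\gamma^{-1}\N_\gamma(\LL^\epsilon(a)V)+C\gamma^{-1/2}\|e^{-\gamma t}BV|_{x_d=0}\|_{L^2(\omega_T\times\T^m)} .
\end{equation}
Third, if $f=0$ and $g$ vanishes for $t\le0$, then $V$ is supported in $\{x_d\le2C_0t\}$. To see this, apply \eqref{L2} to $e^{\min(\lambda x_d,J)}V$ with $\gamma=2C_0\lambda$, let $J\to\infty$, and then let $\lambda\to\infty$.

\section{Ansatz and main results}\label{S4}

\begin{theorem}\label{T1}
Suppose that Assumptions \ref{A1}--\ref{A3} hold.
\begin{itemize}
\item[i)] Under Assumption \ref{A4} there are an integer $s_*$ and a constant $C$ with the following property. For every $K$ there is $T>0$ such that, if $\|G\|_{H^{s_*}}\le K$ and $0<\epsilon\le1$, problem \eqref{P} has a unique solution on $\Omega_T$, and
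\begin{equation}\label{main}
\epsilon^{-1}\|u^\epsilon\|_{L^\infty(\Omega_T)}+\|\nabla_zu^\epsilon\|_{L^\infty(\Omega_T)}\le C\|G\|_{H^{s_*}} .
\end{equation}
Moreover $u^\epsilon=\epsilon U^\epsilon(z,z'\cdot\bz/\epsilon)$, where $U^\epsilon$ solves \eqref{sing} and is bounded in $X^s_T$ for every $s$, uniformly in $\epsilon$.
\item[ii)] Conversely, suppose there are $s_*,C,K,T,\epsilon_0>0$ such that \eqref{P} has a solution satisfying \eqref{main} whenever $\|G\|_{H^{s_*}}\le K$ and $\epsilon\le\epsilon_0$. Then Assumption \ref{A4} holds.
\end{itemize}
\end{theorem}

We expect $U^\epsilon$ to be close to $[U]^\epsilon$, up to boundary layers, for some profile $U$. Put
\[
Q(V,U)=\sum_{j<d}\big(d\tilde A_j(0)\cdot V\big)\,\partial_j^\theta U .
\]
For profiles $V$ and $U$, let $Q_\alpha(V,U)$ be the coefficient of $e^{i\n\cdot\theta+i\xi\psi_d}$ in this expression. The layers take their values in
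\[
E^{\rm lay}(\n)=E^e_-(\nz)\oplus\bigoplus_{(\n,\xi)\in\F_g}\ker L(\nz,\xi)\quad(\n\neq0),\qquad E^{\rm lay}(0)=\{0\}.
\]
The profile system is
\begin{subequations}\label{prof}
\begin{align}
\pi_\alpha\big(L(0,\partial_z)U_\alpha+A_d(0)Q_\alpha(U,U)\big)&=0&&(\alpha\in\F),\label{profa}\\
B\Big(\sum_{\xi:\,(\n,\xi)\in\F\setminus\F_g}U_{(\n,\xi)}|_{x_d=0}+W_\n\Big)&=G_\n&&(\n\in\Z^m),\label{profb}
\end{align}
\end{subequations}
where the $W_\n\in H^1(\omega_T;E^{\rm lay}(\n))$ are additional unknowns. The traces exist because \eqref{profa} and \eqref{lax} control $\partial_dU_\alpha$ for $\alpha\notin\F_g$. By Proposition \ref{symbol}, $B$ is injective on $E^{\rm lay}(\n)$, so $U$ determines the $W_\n$.

When $\F_g=\emptyset$, \eqref{prof} is the system of \cite[Section 5.3]{Kil}, written mode by mode, and the evanescent part of the profile is
\begin{equation}\label{ev}
U^{\rm ev}=\sum_{\n\ne0}e^{\psi_d\A(\nz)}W_\n(z')\,e^{i\n\cdot\theta}.
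\end{equation}
That system does not prescribe how $U^{\rm ev}$ depends on $x_d>0$. Uniqueness therefore refers to $U$ and the $W_\n$.

\begin{theorem}\label{T2}
Suppose that Assumptions \ref{A1}--\ref{A4} hold, and let $G$ and $T$ be as in Theorem \ref{T1} i).
\begin{itemize}
\item[i)] System \eqref{prof} has a smooth solution $U$ on $\Omega_T$. It is the only solution among profiles of order $s>(d+m)/2+1$.
\item[ii)] For every $s$ and every $2\le q<\infty$, $U^\epsilon-[U]^\epsilon\to0$ in $L^q(\R_+;H^s(\omega_T\times\T^m))$ as $\epsilon\to0$. In particular $\epsilon^{-1}u^\epsilon-U(z,z'\cdot\bz/\epsilon,x_d/\epsilon)\to0$ in $L^q(\Omega_T)$.
\item[iii)] If $\F_g=\emptyset$, then for every $s$ we have $U+U^{\rm ev}\in\mathcal P_{s,T}$ and $U^\epsilon-[U+U^{\rm ev}]^\epsilon\to0$ in $X^s_T$. In particular
\[
\big\|u^\epsilon-\epsilon\,(U+U^{\rm ev})(z,z'\cdot\bz/\epsilon,x_d/\epsilon)\big\|_{L^\infty(\Omega_T)}=o(\epsilon).
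\]
\end{itemize}
\end{theorem}

\begin{example}
By Example \ref{euler}, both theorems apply to the Euler equations with any boundary condition satisfying Assumption \ref{A3} and any frequencies. The arithmetic restrictions on the Mach number and on the frequencies used in \cite{Kil} are not needed.
\end{example}

\section{A linear estimate, uniform in the normal variable}\label{S5}

Assumptions \ref{A1}--\ref{A4} are in force in this section. We treat finite families of equations, with constants independent of their number. This is what makes the iteration of Section \ref{S6} close.

\begin{proposition}\label{lin}
There are integers $\ell_1$ and $k_0>(d+m)/2+1$ such that, for every $K$, there is $C$ with the following property. Let $\epsilon,T\in(0,1]$ and let $I$ be a finite set. Let $a_i$ be real functions and $b_{ii'}$ matrix functions such that, for all $i\in I$,
\[
\|a_i\|_{X^{k_0}_T}+\epsilon\|\partial_da_i\|_\infty\le K,\qquad\sum_{i'\in I}\big(\|b_{ii'}\|_{X_T^{k_0}}+\|b_{i'i}\|_{X_T^{k_0}}\big)\le K .
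\]
Let $g_i\in H^\infty(\R^d\times\T^m)$ vanish for $t\le0$. Then the $L^2$ solution of
\begin{equation}\label{fam}
\LL^\epsilon(a_i)V_i+\sum_{i'}b_{ii'}V_{i'}=0,\qquad BV_i|_{x_d=0}=g_i,\qquad V_i|_{t\le0}=0
\end{equation}
satisfies
\[
\sup_{x_d\ge0}\sum_i\|V_i(x_d)\|^2_{L^2(\omega_T\times\T^m)}\le C\sum_i\|g_i\|^2_{H^{\ell_1}} .
\]
If the coefficients belong to every $X^s_T$, so do the $V_i$.
\end{proposition}

We extend the coefficients to $t>T$ by a higher order reflection. By causality, this does not change the solution for $t\le T$. We then replace $V$ and $g$ by $e^{-\gamma t}V$ and $e^{-\gamma t}g$, where $\gamma$ is large and depends only on $K$. Let $\LL(a)$ and $\K(a)$ be the conjugated operators. They act diagonally on functions of $x=x_d$ with values in $\HH=L^2(\R^d\times\T^m;\C^N)^I$. The norm of $\HH$ is written $|\cdot|$.

Let $\kk=(\tau,\eta,\n)$ be the variable dual to $(z',\theta)$, and let $\HH_R\subset\HH$ be the space of functions with spectrum in $\{\gamma+|\kk|\le R\}$. On the Fourier side,
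\[
\LL(0)=\partial_x-\A_\kk,\qquad\A_\kk=\A(\zeta_\kk),\qquad\zeta_\kk=(\tau-i\gamma,\eta)+\nz/\epsilon .
\]

\subsection{The constant coefficient problem}

The point of the first lemma is that its constants do not depend on the entries of the matrix.

\begin{lemma}\label{count}
There are $M,C,l$, depending only on $N$ and $d+m$, with the following property. Let $\mathbf M(\kk)$ be a complex $N\times N$ matrix, affine in $\kk\in\R^{d+m}$, and let $R\ge2$. Consider the nonzero numbers $|\Im\xi|$, where $\xi$ is an eigenvalue of $\mathbf M(\kk)$ with $\kk\in\Z^{d+m}$ and $|\kk|\le R$. They lie in the union of $M$ intervals $[\mu_j,CR^l\mu_j]$ with $\mu_j>0$.
\end{lemma}

\begin{proof}
We start with an argument of successive minima. Let $\varphi:\R^D\to\C$ be linear, and let $S$ be the set of nonzero $v\in\Z^D$ with $|v|_\infty\le H$, where $H\ge1$. Choose $v_1,\dots,v_D\in S$ successively, so that $v_i$ minimizes $|\varphi|$ among the elements of $S$ outside the span of $v_1,\dots,v_{i-1}$.

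Given $v\in S$, write $v=\sum_{j\le i}t_jv_j$ with $t_i\ne0$. Cramer's rule, applied with a nonzero integer minor of size $i$, gives $|t_j|\le D!\,H^D$. Since $|\varphi(v_j)|$ is nondecreasing in $j$,
\[
|\varphi(v_i)|\le|\varphi(v)|\le D\cdot D!\,H^D|\varphi(v_i)| .
\]
A polynomial of degree at most $N^2$ in $\kk$ is a linear form in the vector of monomials. At the points $\kk$ considered, this vector has integer entries bounded by $R^{N^2}$. So the nonzero moduli of such a polynomial lie in a bounded number of intervals $[\mu,CR^l\mu]$, whatever its coefficients are.

Now $X=\xi-\bar\xi$ is an eigenvalue of $\mathbf M\otimes I-I\otimes\overline{\mathbf M}$. It is therefore a root of a monic polynomial $\sum_{j\le N^2}q_j(\kk)X^j$, where the $q_j$ are polynomials of degree at most $N^2$. If $X\ne0$, let $q_jX^j$ be a term of largest modulus. Some other term $q_{j'}X^{j'}$ has modulus at least $N^{-2}|q_jX^j|$. Hence $|X|$ equals $|q_j/q_{j'}|^{1/(j'-j)}$ up to a factor between $N^{-2}$ and $N^2$. There are boundedly many choices of $j$, $j'$ and of the intervals containing $|q_j|$ and $|q_{j'}|$.
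\end{proof}

Let $\Pi_\mp$ be the stable and unstable spectral projectors of $\A_\kk$. Define
\[
\mathsf E_\kk(x)=\begin{cases}e^{x\A_\kk}\Pi_-,&x>0,\\-e^{x\A_\kk}\Pi_+,&x<0,\end{cases}
\qquad\mathsf P_\kk(x)=e^{x\A_\kk}\big(B|_{E_-(\zeta_\kk)}\big)^{-1}\quad(x\ge0),
\]
and let $\mathsf E(x)$, $\mathsf P(x)$ be the corresponding Fourier multipliers. Let $f\in L^2(\R_+;\HH_R)$ be extended by zero, and let $g$ have the same spectral localization. The $L^2$ solution of $\LL(0)V=f$, $BV(0)=g$ is
\begin{equation}\label{green}
V(x)=(\mathsf E*f)(x)+\mathsf P(x)\big(g-B(\mathsf E*f)(0)\big).
\end{equation}
We write $e_\lambda(x)=\lambda^{-1}e^{-|x|/\lambda}$.

\begin{lemma}\label{kernel}
There are integers $M$ and $\ell_0$, independent of $\epsilon$, $\gamma$ and $R$, with the following property. For $\gamma$ large, $R\ge\gamma$ and $\epsilon\in(0,1]$, there are lengths $\epsilon\le\lambda_1\le\dots\le\lambda_M$ such that, whenever $\gamma+|\kk|\le R$,
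\[
|\mathsf E_\kk(x)|\le CR^{\ell_0}\sum_{j=1}^Me_{\lambda_j}(x),\qquad|\mathsf P_\kk(x)|\le CR^{\ell_0}.
\]
\end{lemma}

\begin{proof}
We use a contour argument of the kind found in proofs of the Kreiss matrix theorem. Choose $\kk'\in\Z^{d+m}$ with the same $\n$ as $\kk$ and with $|\kk-\kk'|\le\sqrt d$. Let $i\xi_1,\dots,i\xi_N$ be the eigenvalues of $\A_{\kk'}$. Put $\rho_j=|\Im\xi_j|>0$, and let $\Delta_j$ be the open disc of center $\xi_j$ and radius $\rho_j/2$.

The function
\[
(i\xi-\A_{\kk'})^{-1}\prod_{\Im\xi_j>0}\frac{\xi-\xi_j}{\xi-\bar\xi_j}
\]
is holomorphic in the upper half-plane and vanishes at infinity. By \eqref{res} and the maximum principle it is bounded there by $C/\gamma$. Outside the discs, each factor of the product has modulus at least $1/5$. The lower half-plane is treated in the same way. Thus $|(i\xi-\A_{\kk'})^{-1}|\le5^NC/\gamma$ outside $\bigcup\Delta_j$.

Since $|\A_\kk-\A_{\kk'}|\le C$, a Neumann series shows that $|(i\xi-\A_\kk)^{-1}|\le1$ outside $\bigcup\Delta_j$ for large $\gamma$. For $x>0$, $\mathsf E_\kk(x)$ is the integral of $(2\pi)^{-1}e^{ix\xi}(i\xi-\A_\kk)^{-1}$ over the boundary of the union of the upper discs. For $x<0$ one uses the lower discs. Hence
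\[
|\mathsf E_\kk(x)|\le\sum_j\rho_je^{-\rho_j|x|/2}.
\]
Apply Lemma \ref{count} to $\mathbf M(\kk)=-i\A_\kk$, and put $\lambda_j=\max(2/\mu_j,\epsilon)$. If $\rho\in[\mu_j,CR^l\mu_j]$ and $\rho\le CR/\epsilon$, then $\rho e^{-\rho|x|/2}\le CR^{l+1}e_{\lambda_j}(x)$. Every $\rho_j$ is at most $CR/\epsilon$, so the first estimate follows.

For the second, put $\zeta=\epsilon\zeta_\kk$, so that $|\zeta-\nz|\le\epsilon R$. If $\G_*\neq\emptyset$, then $\dist(\zeta,\G_*)\ge\epsilon\gamma\ge\epsilon$, because $\G_*$ is real. By Assumption \ref{A4},
\[
|\nz|\le CR^{a_0}\big(\dist(\zeta,\G_*)+\epsilon R\big)\le CR^{a_0+1}\dist(\zeta,\G_*).
\]
So $\dd(\zeta)\ge cR^{-a_0-1}$ in all cases. Proposition \ref{symbol} ii) and Assumption \ref{A3} give the bound on $\mathsf P_\kk$.
\end{proof}

\subsection{Estimate for bounded frequencies}

\begin{lemma}\label{scales}
There is an integer $\ell$, depending only on the system and on $\bz$, with the following property. Let $K,K_1$ be given, and let $\gamma$ be large in terms of $K$ and $K_1$. Suppose that $\Lip_\epsilon(a_i)\le K$ for all $i$, that $R\ge\gamma$, and that $V\in H^1(\R_+;\HH_R)$ satisfies, for a constant $F$,
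\[
|\LL(a)V(x)|\le K_1|V(x)|+F\quad\text{a.e.},\qquad|BV(0)|\le F .
\]
Then $\sup_x|V(x)|\le CR^\ell F$, where $C$ depends only on $K$, $K_1$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $\Lambda=CR^{\ell_0+1}\ge K_1+2$ bound the factors $CR^{\ell_0}$ of Lemma \ref{kernel}, and also the norm of $\K(\phi a):\HH_R\to\HH$ for $0\le\phi\le1$. Put $f=\LL(0)V$ and $v=|V|+F$, both extended by zero to $x<0$. Then $|f|\le2\Lambda v$.

Fix $x_0\ge0$ and consider the local averages
\[
\av(r)=\sup_{r'\ge r}\Big(\frac1{r'}\int_{|x-x_0|\le r'}v^2\,dx\Big)^{1/2}.
\]
The function $\av$ is finite and nonincreasing, and $\av(\infty)\le2F$. We have
\begin{equation}\label{av}
\av(r)\le(r'/r)^{1/2}\av(r')\ \text{ if }r\le r',\qquad(e_\lambda*v)(x)\le C\av(\lambda)\ \text{ if }|x-x_0|\le2\lambda .
\end{equation}
The second inequality follows by splitting the integral into shells of width $\lambda$.

Write $\av_0$ for the function $\av$ associated with the point $0$. Set $F'=F$ if $x_0=0$, and $F'=F+\av_0(\lambda_1)$ otherwise. With $\lambda_{M+1}=\infty$, we claim that
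\begin{equation}\label{step}
\av(\lambda_i)\le C\Lambda^8\big(\av(\lambda_{i+1})+F'\big)\qquad(1\le i\le M).
\end{equation}
This implies the lemma. Indeed, for $x_0=0$ it gives $\av_0(\lambda_1)\le C\Lambda^{8M}F$. For any $x_0$ it then gives $\av(\lambda_1)\le C\Lambda^{16M}F$. Finally \eqref{green} and \eqref{av} yield
\[
|V(x_0)|\le C\Lambda^3\big(\av(\lambda_1)+\av_0(\lambda_1)+F\big)\le C\Lambda^{16M+3}F .
\]

To prove \eqref{step}, let $\Gamma=C_1\Lambda^8$, with $C_1\ge1$ to be chosen. If $\lambda_{i+1}\le\Gamma\lambda_i$, then \eqref{step} follows from \eqref{av}. Otherwise, take a finite $r$ with $\Gamma\lambda_i\le r\le\lambda_{i+1}$.

\emph{Step 1: choice of an interval.} For $j\le i$ let
\[
\Psi_j(h)^2=\int e_{\lambda_j}(|x-x_0|-h)\,v(x)^2\,dx .
\]
Since $\lambda_j\le r$, Fubini's theorem gives
\[
\int_r^{2r}\Psi_j(h)^2\,dh\le C\int e^{-|x-x_0|/r}v^2\,dx\le Cr\,\av(r)^2 .
\]
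So we can fix $h\in[r,2r]$ with $\Psi_j(h)\le C\av(r)$ for all $j\le i$. Let
\[
J=\{x\ge0:|x-x_0|\le h\},\qquad J'=\{x\in J:|x-x_0|\ge h-\lambda_i\}.
\]
Then
\begin{equation}\label{edge}
\|v\|_{L^2(J')}\le C\lambda_i^{1/2}\Psi_i(h)\le C\Gamma^{-1/2}r^{1/2}\av(r).
\end{equation}
Split $V=Y+Z$ in $H^1(\R_+;\HH_R)$, where
\[
\LL(0)Y=\mathbf 1_Jf,\quad BY(0)=0,\qquad\LL(0)Z=\mathbf 1_{J^c}f,\quad BZ(0)=BV(0).
\]

\emph{Step 2: the exterior sources.} For $x\in J$ and $x'\in\R_+\setminus J$ we have
\[
|x-x'|\ge(h-|x-x_0|)+(|x'-x_0|-h).
\]
We use this and the Cauchy-Schwarz inequality for $j\le i$, and \eqref{av} for $j>i$. For $x\in J$ we get
\begin{equation}\label{ext}
|(\mathsf E*\mathbf 1_{J^c}f)(x)|\le C\Lambda^2\big(e^{-(h-|x-x_0|)/\lambda_i}\av(r)+\av(\lambda_{i+1})\big).
\end{equation}
We also need the value of the left side at $x=0$. If $x_0=0$, then \eqref{ext} applies there, and the exponential is at most $e^{-\Gamma}$. If $x_0\ne0$, that value is at most $C\Lambda^2\av_0(\lambda_1)$ by \eqref{av}. In both cases \eqref{green} gives
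\begin{equation}\label{Z}
\|Z\|_{L^2(J)}\le C\Lambda^3r^{1/2}\big(\Gamma^{-1/2}\av(r)+\av(\lambda_{i+1})+F'\big).
\end{equation}

\emph{Step 3: the interior sources.} Let $\phi(x)=\min\big(1,(h-|x-x_0|)_+/\lambda_i\big)$. Since $\lambda_i\ge\epsilon$, we have $\Lip_\epsilon(\phi a)\le2K$. The operator $\K(\phi a)$ vanishes outside $J$ and equals $\K(a)$ on $J\setminus J'$. Moreover
\[
\LL(\phi a)Y=\mathbf 1_J\Big(\LL(a)V+\big(\K(\phi a)-\K(a)\big)V-\K(\phi a)Z\Big).
\]
Estimate \eqref{L2} gives
\[
\|Y\|_{L^2}\le\frac{C_0}\gamma\Big(K_1\|V\|_{L^2(J)}+2r^{1/2}F+2\Lambda\|v\|_{L^2(J')}+\Lambda\|Z\|_{L^2(J)}\Big).
\]
For $\gamma\ge2C_0K_1$ the first term is absorbed in $\|V\|_{L^2(J)}\le\|Y\|_{L^2}+\|Z\|_{L^2(J)}$. With \eqref{edge} and \eqref{Z} we obtain
\[
r^{-1/2}\|v\|_{L^2(J)}\le C_2\Lambda^4\big(\Gamma^{-1/2}\av(r)+\av(\lambda_{i+1})+F'\big),
\]
where $C_2\ge1$ does not depend on $C_1$.

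The interval $J$ contains every $x\ge0$ with $|x-x_0|\le r$. Taking the supremum over $r$, and recalling the definition of $\av$, we find
\[
\av(\Gamma\lambda_i)\le C_2\Lambda^4\big(\Gamma^{-1/2}\av(\Gamma\lambda_i)+\av(\lambda_{i+1})+F'\big).
\]
The choice $C_1=4C_2^2$ absorbs the first term on the right. Since $\av(\lambda_i)\le\Gamma^{1/2}\av(\Gamma\lambda_i)$, this proves \eqref{step}.
\end{proof}

\subsection{Proof of Proposition \ref{lin}}

Let $D$ be the Fourier multiplier $\gamma+|\kk|$. Fix an integer $l\ge1$, and put $w_\rho(\lambda)=\min(\lambda,\rho)^l$ for $\rho\ge\gamma$.

\emph{Step 1: commutators.} Let $\mathfrak m$ be a Lipschitz function on $[\gamma,\infty)$ with $|\mathfrak m|+\lambda|\mathfrak m'|\le(l+3)w_\rho$. Put $\lambda=\gamma+|\kk|$ and $\lambda'=\gamma+|\kk'|$. Any two numbers between $\lambda$ and $\lambda'$ have ratio at most $1+|\kk-\kk'|$. Therefore
\[
|\mathfrak m(\lambda)|+\lambda'|\mathfrak m(\lambda)-\mathfrak m(\lambda')|\le C_l(1+|\kk-\kk'|)^{l+2}w_\rho(\lambda').
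\]
The conjugate of $\epsilon\partial_j+\partial^\theta_j$ has a symbol bounded by $C(\gamma+|\kk|)$. For $s>l+2+(d+m)/2$, the weighted Fourier transform $(1+|\kk|)^{l+2}\hat c$ of a function $c\in H^s$ is integrable. Moser's estimate bounds $c_j(a_i)$ in $H^s$ in terms of $\|a_i\|_{H^s}$, uniformly in $\epsilon$. Young's inequality, and Schur's test in the index $i$, now give at each $x$
\begin{equation}\label{comm}
\big|[\mathfrak m(D),\K(a)]V\big|+\big|\mathfrak m(D)(bV)\big|\le K_1|w_\rho(D)V| .
\end{equation}
Here $K_1$ depends only on $l$ and on the $H^s$ bounds for the coefficients, and not on $\epsilon$, $\gamma$, $\rho$ or $I$.

\emph{Step 2: regularity.} Take $\mathfrak m=w_\rho$ and apply \eqref{L2} to $w_\rho(D)V$. For large $\gamma$ the right side of \eqref{comm} is absorbed, and $\rho\to\infty$ gives $V\in L^2(\R_+;H^l)$. The equation then gives $V\in H^1(\R_+;H^{l-1})$, with a norm that may depend on $\epsilon$. This proves the last assertion of the proposition.

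\emph{Step 3: removing the frequency truncation.} Set $\ell_1=4\ell+1$, and fix an integer $k_0>\ell_1+3+(d+m)/2$. Step 2 with $l=\ell_1+1$ shows that $V$ is bounded in $x$ with values in $H^{\ell_1}$. From now on $l=\ell_1$. Then
\[
\beta(\rho)=\sup_x|w_\rho(D)V(x)|
\]
is a bounded function of $\rho$.

Take $\mathfrak m(\lambda)=w_\rho(\lambda)\min\big(1,(2-\lambda/\rho^2)_+\big)$. We have $\mathfrak m=w_\rho$ for $\lambda\le\rho^2$, and $w_\rho=\rho^{-\ell_1}w_{\rho^2}$ for $\lambda\ge\rho^2$. Hence
\[
|w_\rho(D)V|\le|\mathfrak m(D)V|+\rho^{-\ell_1}\beta(\rho^2).
\]
By \eqref{fam} and \eqref{comm}, Lemma \ref{scales} applies to $\mathfrak m(D)V$ with
\[
R=2\rho^2,\qquad F=C\|g\|_{H^{\ell_1}}+K_1\rho^{-\ell_1}\beta(\rho^2).
\]
It gives
\[
\rho^{-2\ell}\beta(\rho)\le C\|g\|_{H^{\ell_1}}+C\rho^{-1}(\rho^2)^{-2\ell}\beta(\rho^2).
\]
Take the supremum over $\rho\ge\rho_0:=\max(\gamma,2C)$. The last term is absorbed, so $\beta(\rho_0)\le C\|g\|_{H^{\ell_1}}$. Since $w_{\rho_0}\ge1$ and $T\le1$, the proposition follows.\qed

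\section{Construction of the exact solution}\label{S6}

\subsection{Proof of Theorem \ref{T1} i)}

Put $U_0^\epsilon=0$ and define $U^\epsilon_\nu$, $\nu\ge1$, on $\Omega_T\times\T^m$ by
\begin{equation}\label{iter}
\LL^\epsilon(U^\epsilon_{\nu-1})U^\epsilon_\nu=0,\qquad BU^\epsilon_\nu|_{x_d=0}=G,\qquad U^\epsilon_\nu|_{t\le0}=0 .
\end{equation}
We drop the superscript $\epsilon$ on the iterates in this subsection. By Proposition \ref{lin} and induction, each $U_\nu$ belongs to every $X_T^s$. The equation gives $\epsilon\|\partial_dU_\nu\|_\infty\le C\|U_\nu\|_{X_T^{k_0}}$.

\emph{Two estimates.} Let $\partial^\beta$ be a derivative in $(z',\theta)$ of order at most $s$. Then $\LL^\epsilon(U_{\nu-1})\partial^\beta U_\nu$ is a finite sum of multilinear terms
\[
\Phi(\epsilon U_{\nu-1})\big(\partial^{\beta_0}U_\nu,\partial^{\beta_1}U_{\nu-1},\dots,\partial^{\beta_j}U_{\nu-1}\big),\qquad j\ge1,\quad|\beta_i|\ge1,\quad\sum_{i=0}^j|\beta_i|\le s+1 .
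\]
Here $\Phi$ and its derivatives are bounded uniformly in $\epsilon$. Every factor has order at most $s$. We read these identities as a system \eqref{fam} in two ways.

First, we regard $\partial^{\beta_0}U_\nu$ as the unknown in each term. Since $H^{k_0}$ is an algebra, Proposition \ref{lin} gives
\begin{equation}\label{estA}
\|U_\nu\|_{X^s_T}\le C_s\big(\|U_{\nu-1}\|_{X_T^{s+k_0}}\big)\,\|G\|_{H^{s+\ell_1}} .
\end{equation}

Second, we regard a factor of highest order as the unknown. The other factors have order at most $(s+1)/2$. Consider the family
\[
V_{\mu,\beta}=2^{\mu-\nu}\partial^\beta U_\mu,\qquad1\le\mu\le\nu,\quad|\beta|\le s .
\]
It solves a system \eqref{fam} with $a_{\mu,\beta}=U_{\mu-1}$, in which level $\mu$ is coupled only to levels $\mu$ and $\mu-1$. The weights multiply the coupling coefficients by at most $2$. The boundary data are $2^{\mu-\nu}\partial^\beta G$, and $\sum_{\mu\le\nu}4^{\mu-\nu}\le2$. Hence, with a function $C_s$ independent of $\nu$,
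\begin{equation}\label{estB}
\|U_\nu\|_{X^s_T}\le C_s\Big(\max_{\mu\le\nu}\|U_\mu\|_{X_T^{s'}}\Big)\|G\|_{H^{s+\ell_1}},\qquad s'=k_0+\Big\lfloor\frac{s+1}2\Big\rfloor .
\end{equation}
We take the functions $C_s$ nondecreasing.

\emph{Uniform bounds.} Let $s_1=3k_0+1$, $s_2=4k_0+2$ and $s_*=s_2+\ell_1$. Then $s_2'=s_1$ and $s_1+1+k_0=s_2$. Fix $\delta_0\in(0,1]$ so small that real functions of $X^{s_1}_T$ norm at most $\delta_0$ take their values in $\mathcal O_0$. Put $C_*=C_{s_2}(1)$. We show by induction that
\begin{equation}\label{ind}
\|U_\nu\|_{X_T^{s_1}}\le\delta_0,\qquad\|U_\nu\|_{X_T^{s_2}}\le C_*\|G\|_{H^{s_*}} .
\end{equation}
Assume this up to $\nu-1$. Since $U_\nu$ vanishes for $t\le0$, estimate \eqref{estA} gives
\[
\|U_\nu\|_{X_T^{s_1}}\le T\|U_\nu\|_{X_T^{s_1+1}}\le T\,C_{s_1+1}(C_*K)\,K .
\]
This is at most $\delta_0$ if $T$ is small in terms of $K$. Then \eqref{estB} with $s=s_2$ gives the second inequality in \eqref{ind}.

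For $s>s_2$ we have $s'<s$. So \eqref{estB} and induction on $s$ bound $U_\nu$ in every $X^s_T$, uniformly in $\nu$ and $\epsilon$, with the same $T$. By Section \ref{S3}, all iterates are supported in $\{x_d\le CT\}$.

\emph{Convergence.} We have
\[
\LL^\epsilon(U_\nu)(U_{\nu+1}-U_\nu)=\big(\K^\epsilon(U_{\nu-1})-\K^\epsilon(U_\nu)\big)U_\nu ,
\]
and the right side is pointwise bounded by $C|U_\nu-U_{\nu-1}|$. By \eqref{L2loc}, for a large $\gamma$ independent of $\epsilon$,
\begin{equation}\label{contr}
\N_\gamma(U_{\nu+1}-U_\nu)\le C2^{-\nu}.
\end{equation}
The limit $U^\epsilon$ obeys the same bounds as the iterates. For fixed $\epsilon$, the derivatives $\partial_dU_\nu$ are also bounded in every $X^s_T$. We can therefore pass to the limit in \eqref{iter}, traces included, and $U^\epsilon$ solves \eqref{sing}. Estimate \eqref{main} follows from \eqref{ind}, the Sobolev embedding and the equation. Uniqueness follows from Theorem \ref{kreiss}, applied to the difference of two solutions.\qed

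\subsection{Proof of Theorem \ref{T1} ii)}

Fix a real nonzero $\varphi\in C_c^\infty((0,T)\times\R^{d-1})$. Let $\n\ne0$ and let $v\in E_-(\nz)$ be a unit vector. Let $y^\epsilon$ solve the linear problem
\[
L(0,\partial_z)y^\epsilon=0,\qquad By^\epsilon|_{x_d=0}=\varphi(z')\,Bv\,e^{i(\nz)\cdot z'/\epsilon},\qquad y^\epsilon|_{t\le0}=0 .
\]
Fix $\epsilon\le\epsilon_0$. For small $h>0$, let $u_h$ be the assumed solution of \eqref{P} with $G=h\Re(\varphi\,Bv\,e^{i\n\cdot\theta})$. By \eqref{main}, $u_h=O(h)$ in $W^{1,\infty}$. Therefore
\[
\tilde L(u_h,\partial_z)(u_h-h\epsilon\Re y^\epsilon)=O(h^2)\quad\text{in }L^2(\Omega_T),
\]
with zero boundary data. By Theorem \ref{kreiss}, $u_h/(h\epsilon)\to\Re y^\epsilon$ in $L^2(\Omega_T)$ as $h\to0$. Using \eqref{main} again, and also replacing $v$ by $iv$, we get
\[
\|y^\epsilon\|_{L^\infty(\Omega_T)}\le C\langle\n\rangle^{s_*}.
\]

Now fix $\psi\ge0$ and put $\zeta^\epsilon=\nz+\epsilon(\tau-i\gamma,\eta)$, with $\gamma$ fixed. The function $e^{-i(\nz)\cdot z'/\epsilon}y^\epsilon(z',\epsilon\psi)$ is the inverse Fourier-Laplace transform of
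\[
e^{\psi\A(\zeta^\epsilon)}\big(B|_{E_-(\zeta^\epsilon)}\big)^{-1}Bv\;\hat\varphi(\tau-i\gamma,\eta).
\]
The eigenvalues of $\A(\zeta)$ on $E_-(\zeta)$ have nonpositive real parts. So $e^{\psi\A(\zeta)}$ has norm at most $C(1+\psi|\zeta|)^N$ on that space. By the continuity of $E_-$ and dominated convergence, the function tends pointwise to $\varphi(z')e^{\psi\A(\nz)}v$ as $\epsilon\to0$. Hence $\amp(\nz)\le C\langle\n\rangle^{s_*}$. Assumption \ref{A4} follows from the lower bound in Proposition \ref{symbol} ii).\qed

\section{Construction and justification of the leading profile}\label{S7}

We say that a family $(V^\epsilon)$ \emph{has profile} $V$ if $\N_0(V^\epsilon-[V]^\epsilon)\to0$. By the Riemann-Lebesgue lemma, $V_\alpha$ is then the weak limit of $V^\epsilon_\n e^{-i\xi x_d/\epsilon}$, where $V_\n^\epsilon$ is the Fourier coefficient in $\theta$. So a family has at most one profile. The \emph{linearized system around $V$} is \eqref{prof} with $Q_\alpha(V,U)$ in place of $Q_\alpha(U,U)$.

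In the next two lemmas, $V^\epsilon$ and $U^\epsilon$ are real families, bounded in every $X^s_T$, such that $\epsilon\partial_dV^\epsilon$ is bounded in $L^\infty$ and
\begin{equation}\label{lineps}
\LL^\epsilon(V^\epsilon)U^\epsilon=0,\qquad BU^\epsilon|_{x_d=0}=G .
\end{equation}
Taking Fourier coefficients, we have
\begin{equation}\label{ode}
\partial_dU^\epsilon_\n=\epsilon^{-1}\A(\nz)U^\epsilon_\n+f^\epsilon_\n,
\end{equation}
where $f_\n^\epsilon$ is bounded in every $X^s_T$. For $\alpha\in\F\setminus\F_g$, let $\Pi_\alpha$ be the spectral projector of $\A(\nz)$ for the semisimple eigenvalue $i\xi$. By \eqref{ode},
\begin{equation}\label{lipx}
\Pi_\alpha U^\epsilon_\n e^{-i\xi x_d/\epsilon}\ \text{ is uniformly Lipschitz in $x_d$, with values in }L^2(\omega_T).
\end{equation}

\subsection{Weak limits}

\begin{lemma}\label{weak}
Suppose that $(V^\epsilon)$ has a smooth profile $V$. Along some sequence $\epsilon\to0$, the functions $U^\epsilon_\n e^{-i\xi x_d/\epsilon}$, $(\n,\xi)\in\F$, converge weakly to the coefficients of a solution $U$ of the linearized system around $V$. For every $s$,
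\begin{equation}\label{decay}
\|U_\alpha\|_{X^s_T}+\|W_\n\|_{H^s(\omega_T)}\le C_s\langle\n\rangle^{-s},
\end{equation}
where $C_s$ depends only on the bounds for $(U^\epsilon)$.
\end{lemma}

\begin{proof}
For any $\alpha=(\n,\xi)\in\Z^m\times\R$, the function $Y^\epsilon=U^\epsilon_\n e^{-i\xi x_d/\epsilon}$ satisfies
\begin{equation}\label{mode}
\frac i\epsilon L(\alpha)Y^\epsilon+L(0,\partial_z)Y^\epsilon+A_d(0)\big(\K^\epsilon(V^\epsilon)U^\epsilon\big)_\n e^{-i\xi x_d/\epsilon}=0 .
\end{equation}
Multiplying by $\epsilon$ shows that every weak-$*$ limit point of $Y^\epsilon$ takes its values in $\ker L(\alpha)$. In particular $Y^\epsilon\rightharpoonup0$ if $\alpha\notin\F$. Since $\F$ is countable, we can extract a sequence along which $Y^\epsilon\rightharpoonup U_\alpha$ for all $\alpha\in\F$, and $U^\epsilon_\n|_{x_d=0}\rightharpoonup\Theta_\n$ for all $\n$. The limits satisfy bounds of the form \eqref{decay}, and $B\Theta_\n=G_\n$.

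Next, $\K^\epsilon(V^\epsilon)U^\epsilon-Q([V]^\epsilon,U^\epsilon)\to0$ in the norm $\N_0$. Expanding $V$ in its normally convergent series, we see that the last term of \eqref{mode} tends weakly to $A_d(0)Q_\alpha(V,U)$. Applying $\pi_\alpha$ to \eqref{mode} removes the singular term. In the limit we get the linearized form of \eqref{profa}.

It remains to prove the boundary condition. By \eqref{lipx}, $\Pi_\alpha\Theta_\n=U_\alpha|_{x_d=0}$ for $\alpha\in\F\setminus\F_g$. For fixed $\psi\ge0$, \eqref{ode} gives
\[
U_\n^\epsilon|_{x_d=\epsilon\psi}=e^{\psi\A(\nz)}U^\epsilon_\n|_{x_d=0}+O(\epsilon).
\]
So $e^{\psi\A(\nz)}\Theta_\n$ is bounded in $L^2(\omega_T)$, uniformly in $\psi\ge0$. This forces $\Theta_\n$ to take its values in the sum of $E^e_-(\nz)$ and the eigenspaces of $\A(\nz)$ for imaginary eigenvalues. Therefore
\[
W_\n:=\Theta_\n-\sum_{\xi:\,(\n,\xi)\in\F\setminus\F_g}U_{(\n,\xi)}|_{x_d=0}
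\]
takes its values in $E^{\rm lay}(\n)$. It satisfies \eqref{profb} and \eqref{decay}.
\end{proof}

\subsection{Stability}

\begin{lemma}\label{stab}
Let $U$ and $V$ be profiles of order $s>(d+m)/2+1$, and suppose that $U$ solves the linearized system around $V$. Then, for $\gamma$ large,
\[
\limsup_{\epsilon\to0}\N_\gamma(U^\epsilon-[U]^\epsilon)\le\frac12\limsup_{\epsilon\to0}\N_\gamma(V^\epsilon-[V]^\epsilon).
\]
\end{lemma}

\begin{proof}
Let $U^J$ and $V^J$ be the sums restricted to $|\n|\le J$. Put $Q=Q(V,U)$ and $Q^J=Q(V^J,U^J)$. We write $o_J(1)$ for a quantity that tends to $0$ as $J\to\infty$, uniformly in $\epsilon$, for fixed $\gamma$. Functions are measured in the norm $\N_\gamma$.

By the Sobolev embedding, $V^J$ and $\partial_\theta U^J$ are bounded uniformly in $J$. Hence $Q-Q^J=O(1/J)$ in $L^2(\omega_T\times\T^m)$, uniformly in $(x_d,\psi_d)$. Bessel's inequality gives
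\begin{equation}\label{bessel}
\sum_{\alpha:\,|\n|\le J}\N_\gamma(Q_\alpha-Q_\alpha^J)^2+\sum_{\alpha:\,|\n|>J}\N_\gamma(Q_\alpha^J)^2=o_J(1).
\end{equation}

\emph{The amplitudes.} Decompose $W_\n=W_\n^e+\sum_{(\n,\xi)\in\F_g}W_{(\n,\xi)}$ according to the definition of $E^{\rm lay}(\n)$. Set $\hat U_\alpha=0$ if $\alpha\notin\F$ or $|\n|>J$. Set $\hat U_\alpha=U_\alpha$ if $\alpha\in\F\setminus\F_g$ and $|\n|\le J$.

For $\alpha\in\F_g$ with $|\n|\le J$, we mollify $U_\alpha$ in $x_d$, cut it off near $x_d=0$, and add $\chi(x_d/h)W_\alpha$, where $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$. The resulting function $\hat U_\alpha$ takes its values in $\ker L(\alpha)$, has trace $W_\alpha$, and satisfies $\N_\gamma(\partial_d\hat U_\alpha)<\infty$. By taking the parameters small, we make $\hat U_\alpha-U_\alpha$ and its first derivatives in $z'$ as small as we wish. We choose them so that the sum over $\alpha$ of the norms of these errors is at most $J^{-2}$.

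\emph{The correctors.} Put
\[
r_\alpha=L(0,\partial_z)\hat U_\alpha+A_d(0)Q^J_\alpha .
\]
Only finitely many $r_\alpha$ are nonzero. The operator \eqref{lax} is tangential for $\alpha\in\F_g$. So the profile equation and \eqref{bessel} give $\sum_\alpha\N_\gamma(\pi_\alpha r_\alpha)^2=o_J(1)$. There are at most $N$ elements of $\F$ above each $\n$, and therefore
\[
\sum_\alpha\pi_\alpha r_\alpha\,e^{i\n\cdot\theta+i\xi x_d/\epsilon}=o_J(1).
\]
The function $(I-\pi_\alpha)r_\alpha$ takes its values in the range of $L(\alpha)$. By density, we can choose finitely many $Y_\alpha\in C_c^\infty(\{0<t<T,\ x_d>0\})$, the others being zero, such that
\[
\sum_\alpha\N_\gamma\big(iL(\alpha)Y_\alpha+(I-\pi_\alpha)r_\alpha\big)\le1/J .
\]

\emph{The approximate solution.} Define
\[
U^{\rm app}=\sum_\alpha(\hat U_\alpha+\epsilon Y_\alpha)e^{i\n\cdot\theta+i\xi x_d/\epsilon}+\sum_{0<|\n|\le J}e^{x_d\A(\nz)/\epsilon}W^e_\n\,e^{i\n\cdot\theta}.
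\]
By \eqref{profb}, $BU^{\rm app}|_{x_d=0}=\sum_{|\n|\le J}G_\n e^{i\n\cdot\theta}$. The second sum in $U^{\rm app}$, and its image under $\LL^\epsilon(V^\epsilon)$, are $O_J(\epsilon^{1/2})$. Hence $U^{\rm app}-[U]^\epsilon=o_J(1)+O_J(\epsilon^{1/2})$, and
\begin{align*}
\LL^\epsilon(V^\epsilon)U^{\rm app}={}&A_d(0)^{-1}\sum_\alpha\big(r_\alpha+iL(\alpha)Y_\alpha\big)e^{i\n\cdot\theta+i\xi x_d/\epsilon}\\
&+Q\big(V^\epsilon-[V^J]^\epsilon,[U^J]^\epsilon\big)+o_J(1)+O_J(\epsilon^{1/2}).
\end{align*}
The first line is $o_J(1)$. The term involving $Q$ is at most $C\N_\gamma(V^\epsilon-[V]^\epsilon)+o_J(1)$, with $C$ independent of $J$ and $\gamma$. Apply \eqref{L2loc} to $U^\epsilon-U^{\rm app}$, let $\epsilon\to0$, and then let $J\to\infty$. This gives the claimed inequality with a factor $C/\gamma$, which is at most $1/2$ for large $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

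\emph{Existence.} Consider the iterates \eqref{iter}. The family $U_0^\epsilon$ has profile $0$. Suppose that $U^\epsilon_{\nu-1}$ has a smooth profile $U^{(\nu-1)}$. Lemma \ref{weak} provides a smooth solution $U^{(\nu)}$ of the linearized system around $U^{(\nu-1)}$. By Lemma \ref{stab}, the whole family $U^\epsilon_\nu$ has profile $U^{(\nu)}$.

The bounds \eqref{decay} are uniform in $\nu$. Taking weak limits in \eqref{contr} gives $\N_\gamma(U_\alpha^{(\nu+1)}-U_\alpha^{(\nu)})\le C2^{-\nu}$. So there is a smooth profile $U$ with
\[
\sum_\alpha\N_\gamma(U_\alpha^{(\nu)}-U_\alpha)\to0 .
\]
Since $U^\epsilon_\nu\to U^\epsilon$ uniformly in $\epsilon$, the solution $U^\epsilon$ of \eqref{sing} has profile $U$. Lemma \ref{weak} with $V^\epsilon=U^\epsilon$ shows that $U$ solves \eqref{prof} and satisfies \eqref{decay}.

\emph{Uniqueness.} Let $U'$ be a solution of order $s>(d+m)/2+1$. Apply Lemma \ref{stab} with $V^\epsilon=U^\epsilon$ and with both profiles equal to $U'$. The upper limit is finite and at most half of itself, so it is zero. Thus $U^\epsilon$ has profile $U'$, and $U'=U$. This proves i).

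\emph{Convergence in $L^q$.} The difference $U^\epsilon-[U]^\epsilon$ is supported in $\{x_d\le CT\}$, tends to $0$ in $L^2$, and is bounded in every $X^s_T$. Interpolation gives the first assertion of ii). The Sobolev embedding in $(z',\theta)$ gives the second.

\emph{Uniform convergence.} Assume that $\F_g=\emptyset$. By \eqref{profa} and \eqref{lax}, each $U_\alpha$ is Lipschitz in $x_d$ with values in every $H^s$. By \eqref{decay} and the polynomial bound on $\amp(\nz)$, the series for $U$ and the series \eqref{ev} converge normally in every $H^s$. Each term of \eqref{ev} tends to $0$ as $\psi_d\to\infty$. Hence $U+U^{\rm ev}\in\mathcal P_{s,T}$.

Fix $\n$, and let $\Pi^e_\mp$ be the spectral projectors of $\A(\nz)$ for the eigenvalues of negative and positive real part. Then $I=\Pi^e_-+\Pi^e_++\sum_\xi\Pi_{(\n,\xi)}$. We examine each component in $L^\infty(\R_+;L^2(\omega_T))$.

The function $\Pi_\alpha U^\epsilon_\n e^{-i\xi x_d/\epsilon}-U_\alpha$ tends to $0$ in $L^2$. By \eqref{lipx} it therefore tends to $0$ uniformly in $x_d$. Duhamel's formula for the bounded solution of \eqref{ode} gives
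\[
\Pi_+^eU^\epsilon_\n=O(\epsilon),\qquad\Pi^e_-U^\epsilon_\n=e^{x_d\A(\nz)/\epsilon}\,\Pi_-^eU^\epsilon_\n|_{x_d=0}+O(\epsilon).
\]
Comparing $BU^\epsilon_\n|_{x_d=0}=G_\n$ with \eqref{profb}, we find that $B(\Pi^e_-U^\epsilon_\n|_{x_d=0}-W_\n)\to0$. Since $B$ is injective on $E^e_-(\nz)$, it follows that $\Pi^e_-U^\epsilon_\n|_{x_d=0}\to W_\n$.

Thus each Fourier coefficient of $U^\epsilon-[U+U^{\rm ev}]^\epsilon$ tends to $0$ uniformly in $x_d$. This difference is bounded in every $X^s_T$, so it tends to $0$ in every $X^s_T$. This proves iii).\qed

\subsection{Conclusion and perspectives}

Assumption \ref{A4} characterizes the frequencies for which the weakly nonlinear estimate \eqref{main} holds. Whenever it holds, the leading profile exists and describes the exact solution, whatever the resonances. The existence time is the same for all orders of regularity, which answers a further question of \cite[Section 6.7]{Kil}.

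Three points are not settled here.
\begin{itemize}
\item The index $s_*$ given by the proof is large. The estimates for the profile in \cite{Kil} lose no derivative, and we do not recover that feature under our weaker assumptions.
\item When $\F_g\ne\emptyset$ we prove convergence in $L^q$ only for $q<\infty$. A uniform description would need profiles for the glancing layers, as in the semilinear works \cite{W96,W00}.
\item When Assumption \ref{A4} fails we disprove \eqref{main}, but we do not show that the lifespan tends to zero.
\end{itemize}

\appendix
\section{Proof of Proposition \ref{symbol}}\label{app}

\subsection{The stable roots}

Let $P(\sigma,\eta,\xi)=\prod_k(\sigma-\tau_k(\eta,\xi))$. This is the square-free part of the polynomial $\det L$, hence a homogeneous polynomial. By Assumption \ref{A1}, its leading coefficient in $\xi$ is a nonzero constant. By diagonalizability, $P(\zeta,\xi)L(\zeta,\xi)^{-1}$ is a polynomial. It follows that $P(\zeta,-i\A(\zeta))=0$. In particular, simple roots of $P(\zeta,\cdot)$ give semisimple eigenvalues of $\A(\zeta)$. This covers the non-glancing real roots.

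For $\gamma>0$, the polynomial $P(\zeta,\cdot)$ has no real root. We call its roots $\xi_j(\zeta)$ in the upper half-plane, listed with multiplicity, the \emph{stable roots}. Let $\underline\xi$ be a real root of multiplicity $\nu$ at $\underline\zeta=(\underline\tau,\underline\eta)\in\Xi_0$. Then
\[
\tau_k(\underline\eta,\underline\xi+h)=\underline\tau+bh^\nu+O(h^{\nu+1}),\qquad b\in\R\setminus\{0\}.
\]
For $\zeta$ near $\underline\zeta$ with $\gamma>0$, the number of stable roots near $\underline\xi$ is constant, by connectedness. By Rouch\'e's theorem, it equals the number of solutions of $bh^\nu=-i\gamma$ with $\Im h>0$. This number is $\nu/2$ for even $\nu$, and $(\nu-\operatorname{sign}b)/2$ for odd $\nu$. Thus it is $0$ for outgoing roots, $1$ for incoming roots and nondegenerate glancing roots, and at least $2$ for degenerate roots. It also follows that the unordered list of stable roots extends continuously to $\Xi$.

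If there is exactly one stable root $\xi_j$ near $\underline\xi$, it is a simple root of $P$. The corresponding part of $E_-(\zeta)$ is then the range of the analytic continuation of $\pi_k$ at $(\eta,\xi_j)$. This range tends to $\ker L(\underline\zeta,\underline\xi)$ as $\zeta\to\underline\zeta$. This proves i).

\subsection{The amplification factor}

By homogeneity we work on $\Sigma$. Put
\[
\delta(\zeta)=\min\Big(1,\ \min_{j\ne j'}\big|\xi_j(\zeta)-\overline{\xi_{j'}(\zeta)}\big|\Big).
\]
This function is continuous. It vanishes exactly when two stable roots meet on the real axis, that is, on $\G_*\cap\Sigma$. It is semi-algebraic for $\gamma>0$ by the Tarski-Seidenberg theorem, and hence on $\Sigma$ by taking the closure of its graph. So $\dd$ is also continuous and semi-algebraic on $\Sigma$, with the same zeros.

We use the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}: if two continuous semi-algebraic functions on a compact semi-algebraic set have the same zeros, then the modulus of each is bounded by a constant times a positive power of the modulus of the other. It therefore suffices to prove that
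\begin{equation}\label{twosided}
c/\delta\le\amp\le C\delta^{-N}\qquad\text{on }\Sigma .
\end{equation}

\emph{Upper bound.} Let $\gamma>0$. The polynomial $\prod_j(X-\xi_j)$ annihilates $-i\A(\zeta)$ on $E_-(\zeta)$. So, for $X$ in a bounded set,
\[
\big\|(iX-\A(\zeta))^{-1}|_{E_-(\zeta)}\big\|\le C\prod_j|X-\xi_j|^{-1}.
\]
If $\Im X<0$, then $|X-\xi_j|\ge|\Im X|$ for all $j$. Moreover, for $j\ne j'$,
\[
\delta\le|\xi_j-\overline{\xi_{j'}}|\le|X-\xi_j|+|X-\xi_{j'}| .
\]
So at most one $j$ has $|X-\xi_j|<\delta/2$, and the resolvent is bounded by $C\delta^{-N}/|\Im X|$. This bound is immediate for large $|X|$.

The Kreiss matrix theorem \cite[Section 18]{TE} states that, for a matrix $\mathbf M$ of size at most $N$,
\[
\sup_{\psi\ge0}\|e^{\psi\mathbf M}\|\le eN\sup_{\Re\lambda>0}\Re\lambda\,\|(\lambda-\mathbf M)^{-1}\| .
\]
It gives the upper bound in \eqref{twosided} for $\gamma>0$. The case $\gamma=0$ follows from the continuity of $E_-$ and $\delta$, at each fixed $\psi$.

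\emph{Lower bound.} Since $\amp\ge1$, we may assume that $\delta=|\xi_1-\overline{\xi_2}|$ is small. Then $|\xi_1-\xi_2|\le\delta$ and $0\le\Im\xi_1,\Im\xi_2\le\delta$. As $|\zeta|=1$, the real point $(\eta,\Re\xi_1)$ stays in a fixed compact subset of $\R^d\setminus\{0\}$. On a fixed complex neighborhood of this set, the $\tau_k$ and $\pi_k$ are holomorphic and the $\tau_k$ are uniformly separated. So $\xi_1$ and $\xi_2$ are roots of the same factor $\sigma-\tau_k(\eta,\cdot)$.

Take a unit vector $\mathbf e$ in the range of $\pi_k(\eta,\xi_1)$, and put
\[
v=\frac{\pi_k(\eta,\xi_1)\mathbf e-\pi_k(\eta,\xi_2)\mathbf e}{\xi_1-\xi_2},
\]
understood as a derivative if $\xi_1=\xi_2$. Then $|v|\le C$, and
\[
\A(\zeta)\mathbf e=i\xi_1\mathbf e,\qquad\A(\zeta)v=i\xi_2v+i\mathbf e .
\]
Hence $v\in E_-(\zeta)$ when $\gamma>0$, and by continuity when $\gamma=0$. We compute
\[
e^{\psi\A(\zeta)}v=e^{i\psi\xi_2}\Big(v+i\mathbf e\int_0^\psi e^{is(\xi_1-\xi_2)}\,ds\Big).
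\]
For $\psi\le1/(2\delta)$, the norm of this vector is at least $\psi/4-|v|$. Together with $\amp\ge1$, this gives $\amp\ge c/\delta$, with $\amp=\infty$ if $\delta=0$.\qed

\end{document}
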